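# INFERENCE FOR LOCATION MIXTURES WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

This article studies finite mixtures of translates of one unknown distribution on the line, observed through a single i.i.d. sample. Inference in this model has rested on restricting the shape of the components, nearly always by symmetry. We show that a tail condition can take the place of such restrictions. Suppose that the component distribution has all exponential moments and is not itself a finite location mixture, in a sense we make precise. Then, for every number of components $k\ge3$ and almost all weights and shifts, the mixture has no other nontrivial representation as a finite location mixture. For $k=2$, the true representation is the one with the largest shift. We also treat exponential tails and locate the threshold at which local identifiability fails. An estimator that compares deconvolution from the left with deconvolution from the right finds $k$ consistently and estimates the weights, the shifts and the component distribution function at rate $\sqrt n$. A one-step correction makes the estimated weights and shifts semiparametrically efficient.

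**1. Introduction.** Given one sample from $G(x)$ and another from $G(x-\mu)$, the shift $\mu$ can be estimated at rate $\sqrt n$ whatever the shape of $G$ [9, 16]. If the labels are lost, we have a single sample from

$$F(x)=\lambda_1G(x)+\lambda_2G(x-\mu).\tag{1}$$

Hunter, Wang and Hettmansperger [10] and Bordes, Mottelet and Vandekerkhove [3] made inference possible in (1) by assuming that $G$ is symmetric. The larger question raised in [10] is how much must be assumed for such a mixture to be identifiable. This article shows that when the tails are light, neither symmetry nor any similar shape restriction is needed, for any number of components.

As a motivating example, take $G=\chi^2(50)$ and $\mu=25$. This mixture is used in [10] to show how skewness harms both the symmetry-based estimator and normal maximum likelihood. Yet its moment generating function contains the factor $\lambda_1+\lambda_2e^{\mu z}$, and so it vanishes at

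$$z_0=\{\log(\lambda_1/\lambda_2)+i\pi\}/\mu .$$

The position of $z_0$ does not depend on $G$, and it determines both $\mu$ and $\lambda_1$. Two difficulties stand between this observation and a general theory. The zeros due to mixing must be told apart from those due to the unknown $G$. Also, for $k\ge3$, they have no closed form and do not lie on a line.

Section 2 specifies the model and gives the identifiability theorems. Section 3 introduces the estimator and its strong consistency, and Section 4 gives asymptotic normality and efficiency. Section 5 works out the two-component case, where the information bound is explicit and our tail conditions are seen to be sharp. Section 6 compares the results with those available under symmetry. The proofs are in Appendices A and B.

**2. The model and identifiability.** Let $X_1,\dots,X_n$ be a random sample from

$$F=G\star\Delta_\theta,\qquad \Delta_\theta=\sum_{j=1}^k\lambda_j\delta_{\mu_j},\tag{2}$$

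where $\delta_t$ is the unit mass at $t$ and $G$ is an arbitrary distribution. A common shift can be absorbed in $G$, so $\theta=(\boldsymbol\lambda,\boldsymbol\mu)$ ranges over

$$\Omega_k=\Big\{\lambda_j>0,\ \sum_j\lambda_j=1,\ 0=\mu_1<\dots<\mu_k\Big\}.$$

We regard $\Omega_k$ as an open subset of $\mathbb R^{2k-2}$ and let $\Omega$ be the disjoint union of the $\Omega_k$, $k\geq 1$. The *width* of $\theta$ is $w(\theta)=\mu_k$. Every $F$ has the trivial representation with $k=1$, so the most one can ask is that the nontrivial representation be unique.

For symmetric $G$, identifiability is proved in [3] for $k=2$ and in [10] for $k\le3$. Estimation is developed further in [4] and surveyed in [18]. Dong and Lewbel [6] weaken symmetry to the vanishing of some odd moments when $k=2$. Closest to our work, Balabdaoui and Butucea [1] prove identifiability for every $k$ within the class of Pólya frequency densities, whose Laplace transforms have no zeros. Results without shape restrictions use richer data: dependent labels [8], multivariate observations [7] or covariates [11]. The proof in [8] also compares zeros of transforms, an idea familiar in blind image deconvolution [12]. Here the data are univariate and independent, and a competing representation may have any component distribution at all.

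Write $M_F(z)=\mathrm Ee^{zX}$, and let $I$ be the interior of $\{s\in\mathbb R:M_F(s)<\infty\}$. Except in Theorem 3(ii), we assume that $I$ is nonempty. On the strip $\mathbb S=\{z:\operatorname{Re}z\in I\}$,

$$M_F=P_\theta M_G,\qquad P_\theta(z)=\sum_j\lambda_je^{\mu_jz}.$$

An *exponential sum* is a finite sum $\sum c_je^{\nu_jz}$ with complex $c_j$ and real $\nu_j$. We say that a nonzero exponential sum $Q$ *divides* a function $N$ if $N/Q$ is holomorphic on $\mathbb S$. If $F=G'\star\Delta_{\theta'}$ is any representation, then $M_{G'}$ is automatically finite on $I$. Hence $P_{\theta'}$ divides $M_F$, and $\theta'$ determines $G'$.

DEFINITION 1. An exponential sum is *visible* if it has a zero in $\mathbb S$, and *fully visible* if all its zeros lie in $\mathbb S$. We apply the same words to $\theta$ through $P_\theta$.

When $I=\mathbb R$, every $\theta$ is fully visible, and it is visible if $k\ge2$.

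Some condition on $G$ is unavoidable, because $G$ could itself be a mixture. For example, a uniform distribution is a mixture of two shorter ones. Call a subset of $\mathbb S$ *relatively dense* if, for some compact $K\subset I$ and some $L$, it meets every rectangle $\{\operatorname{Re}z\in K,\ t\le\operatorname{Im}z\le t+L\}$.

DEFINITION 2. $G$ is *primitive* if no visible exponential sum divides $M_G$. It has *sparse zeros* if the zeros of $M_G$ are not relatively dense.

Infinitely divisible laws have sparse zeros, since their transforms do not vanish in $\mathbb S$. These include the normal, gamma, logistic, Laplace and Gumbel laws. A finite normal mixture whose smallest variance is attained only once also has sparse zeros, because that term dominates as $|\operatorname{Im}z|\to\infty$. Such laws are weakly dense among all distributions.

DEFINITION 3. The pair $(G,\theta)$ is *regular* if the following hold.

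(R1) Every exponential sum that divides $M_F$ divides $P_\theta$.

(R2) If $A,B$ are exponential sums and $P_\theta$ divides $(A+zB)M_G$, then $P_\theta$ divides $A$ and $B$.

Condition (R1) gives identifiability. Condition (R2) is its infinitesimal form and gives the rate $\sqrt n$.

THEOREM 1. *Let $k\ge1$.*

(i) *If $G$ has sparse zeros, then $(G,\theta)$ is regular for every $\theta\in\Omega_k$.*

(ii) *If $G$ is primitive, then $(G,\theta)$ is regular for Lebesgue almost every $\theta\in\Omega_k$.*

(iii) *If $G$ is not primitive, then* (R1) *fails for every $\theta\in\Omega_k$.*

THEOREM 2. *Suppose that $(G,\theta)$ is regular and that $P_{\theta'}$ divides $M_F$ for some $\theta'\in\Omega_{k'}$, as it does if $F=G'\star\Delta_{\theta'}$.*

(i) *If $\theta'$ is fully visible, then either $\theta'=\theta$ or $w(\theta')<w(\theta)$.*

(ii) *Suppose that $k\ge3$ and that $\mu_2,\dots,\mu_k$ are linearly independent over $\mathbb Q$. If $\theta'$ is fully visible and $k'\ge2$, or if $\theta'$ is visible and $k'\le k$, then $\theta'=\theta$.*

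The two theorems combine to give our main identifiability statement.

COROLLARY 1. *Let $G$ be primitive, with all exponential moments finite, and let $k\ge3$. For almost every $\theta\in\Omega_k$, the identity $G\star\Delta_\theta=G'\star\Delta_{\theta'}$, with $G'$ any distribution and $\theta'\in\Omega_{k'}$ for any $k'\ge2$, implies $k'=k$, $\theta'=\theta$ and $G'=G$.*

For $k=2$ one really must select the widest representation. Let $G$ have the standard normal density $\varphi$, let $\mu_2=3d$ with $d^2\le\log4$, and put $c=(\lambda_2/\lambda_1)^{1/3}$. Then $\varphi(x)-c\varphi(x-d)+c^2\varphi(x-2d)\ge0$ for all $x$. The identity $1+y^3=(1+y)(1-y+y^2)$ now shows that $F$ is also a two-component mixture with shift $d$.

Visibility has a probabilistic meaning. Tilting $F$ by $e^{sx}$ changes the weights to $\lambda_je^{\mu_js}/P_\theta(s)$. We say that component $j$ has a *majority at $s$* if its tilted weight exceeds $1/2$. In that case $P_\theta$ has no zero with real part $s$.

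THEOREM 3. *Let $k\ge2$.*

(i) *Suppose that $\mu_2,\dots,\mu_k$ are linearly independent over $\mathbb Q$ and that at some $s\in I$ no component has a majority. Then $\theta$ is visible. If $(G,\theta)$ is regular, no other $\theta'$ in some neighborhood of $\theta$ in $\Omega_k$ gives a representation of $F$.*

(ii) *Suppose that $G$ has a positive density $g$, that $\log g$ is uniformly continuous, and that for some $a,b,C$,*

$$g(x-y)\le Cg(x)(e^{ay}+e^{by})\quad\text{for all }x,y.\tag{3}$$

*If one component has a majority at both $a$ and $b$, then for every $\theta'$ in a neighborhood of $\theta$ there is a distribution $G'$ with $F=G'\star\Delta_{\theta'}$.*

For logistic or Laplace components, $I=(-1,1)$ and (3) holds with $a=-1$, $b=1$. The two parts then decide local identifiability for almost every $\theta$. More generally, if all weights are below $1/2$, part (i) needs only that $M_G$ be finite near zero, however small the neighborhood. For $t$ components, part (ii) applies as soon as one weight exceeds $1/2$.

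**3. Estimation.** From now on $\theta^0\in\Omega_k$ is the true parameter. The estimator of [10] makes a convolution of the data as nearly symmetric as possible. Ours makes two deconvolutions of the data agree as nearly as possible.

The norm $\|\nu\|_s=\int e^{sx}\,d|\nu|(x)$ on signed measures is submultiplicative under convolution. If component $j$ has a majority at $s$, the series

$$\Lambda_{\theta,j}=\lambda_j^{-1}\delta_{-\mu_j}\star\sum_{m\ge0}\big(\delta_0-\lambda_j^{-1}\delta_{-\mu_j}\star\Delta_\theta\big)^{\star m}\tag{4}$$

converges geometrically in this norm, and $\Lambda_{\theta,j}\star\Delta_\theta=\delta_0$.

Fix $a<b$ and put $W(x)=e^{ax}+e^{bx}$. Let $\Omega(a,b)$ be the open set of $\theta\in\Omega$ whose first component has a majority at $a$ and whose last has a majority at $b$. All zeros of $P_\theta$ then satisfy $a<\operatorname{Re}z<b$. Every compact subset of $\Omega$ lies in some $\Omega(a,b)$.

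Write $\Lambda^L_\theta$ and $\Lambda^R_\theta$ for (4) with the first and the last component. They are supported on $[0,\infty)$ and $(-\infty,0]$, respectively, and do not depend on $a,b$. One-sided inverses of this kind are used in [2] to deconvolve a known error law. At $\theta^0$ both recover $G$ from $F$, so we define

$$\kappa_\theta=(\Lambda^L_\theta-\Lambda^R_\theta)\star\varphi,\qquad\psi_\theta(x)=\kappa_\theta(\cdot-x).$$

We view $\psi_\theta(x)$ as an element of $H=L^2(\varphi(y)\,dy)$ and set

$$\bar\psi_n(\theta)=\frac1n\sum_{i=1}^n\psi_\theta(X_i),\qquad d_n(\theta)=\|\bar\psi_n(\theta)\|_H,\qquad d(\theta)=\|\mathrm E\psi_\theta(X)\|_H .$$

LEMMA 1. *The map $\theta\mapsto\psi_\theta(x)$ is smooth. On each compact subset of $\Omega(a,b)$, it and its derivatives of order at most two have norm at most $CW(x)$.*

LEMMA 2. *Suppose that $\mathrm EW(X)<\infty$ and $\theta^0,\theta\in\Omega(a,b)$. Then $d(\theta^0)=0$. If $d(\theta)=0$, then $P_\theta$ is fully visible and divides $M_F$.*

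By Theorem 2(i), $\theta^0$ is therefore the unique widest zero of $d$ when $(G,\theta^0)$ is regular. Let $\Theta\subset\Omega(a,b)$ be compact. It may contain parameters with different numbers of components, including $k=1$. We take $\hat\theta$ to be a measurable minimizer,

$$\hat\theta=\arg\min_{\theta\in\Theta}\{d_n(\theta)^2-n^{-3/4}w(\theta)\}.\tag{5}$$

The second term rewards width.

THEOREM 4. *Suppose that $(G,\theta^0)$ is regular, $\theta^0\in\Theta$ and $\mathrm EW(X)^2<\infty$. Then, almost surely, $\hat\theta$ has exactly $k$ components for all large $n$, and $\hat\theta\to\theta^0$.*

Under light tails, $\Theta$ can be chosen from the data. Let $\Theta_m$ consist of the parameters with between $2$ and $m$ components, all weights and gaps at least $1/m$, and width at most $m$. Let $\hat m$ be the least $m$ with $\min_{\Theta_m}d_n\le n^{-3/8}$, or $\hat m=2$ if there is none.

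COROLLARY 2. *Suppose that $I=\mathbb R$, that $(G,\theta^0)$ is regular, that $k\ge3$, and that $\mu^0_2,\dots,\mu_k^0$ are linearly independent over $\mathbb Q$. Then Theorem 4, and Theorems 5 and 6 below, hold with $\Theta=\Theta_{\hat m+1}$.*

The same inverses estimate $G$ for every $k$. With $\hat F_n$ the empirical distribution function, let

$$\hat G(y)=\begin{cases}\int\hat F_n(y-s)\,d\Lambda^L_{\hat\theta}(s),&y\le0,\\[2pt] 1-\int\{1-\hat F_n(y-s)\}\,d\Lambda^R_{\hat\theta}(s),&y>0.\end{cases}\tag{6}$$

Both integrals are finite sums.

**4. Asymptotic normality and efficiency.** Let $k\ge2$ and define

$$D=\mathrm E\,\partial_\theta\psi_{\theta^0}(X),\qquad\Sigma=\mathrm E\,\psi_{\theta^0}(X)\otimes\psi_{\theta^0}(X).$$

Here $D$ is a linear map from $\mathbb R^{2k-2}$ to $H$, and an asterisk will denote an adjoint.

THEOREM 5. *Assume the conditions of Theorem 4, with $\theta^0$ interior to $\Theta$. Then $J=D^*D$ is nonsingular and*

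$$\sqrt n(\hat\theta-\theta^0)\to N(0,\,J^{-1}D^*\Sigma DJ^{-1})$$

*in distribution. If also $a\le0\le b$ and $G$ has a density $g$ with $gW$ bounded, then $\sup_y|\hat G(y)-G(y)|=O_P(n^{-1/2})$.*

The first assertion needs no smoothness, and $G$ may even be discrete.

To discuss efficiency, let $G$ have an absolutely continuous density $g$ with $\int g'^2/g<\infty$. Let $f$ be the density of $F$, and let $\ell=\partial_\theta\log f$ at $\theta^0$. Write $X=Z+Y$ with independent $Z\sim G$ and $Y\sim\Delta_{\theta^0}$. Consider the paths $(\theta^0+t\dot\theta,\ g(1+t\beta))$, with $\beta$ bounded and $\mathrm E\beta(Z)=0$. They are differentiable in quadratic mean when the label is observed. This property passes to the law of $X$, with the score replaced by its conditional expectation ([17], Lemma 25.34). The score is therefore

$$\dot\theta^t\ell(X)+\mathrm E\{\beta(Z)\mid X\}.$$

A function $h\in L^2(F)$ is orthogonal to the constants and to all the nuisance scores exactly when $\mathrm E\{h(X)\mid Z\}=0$. Such functions form the closed subspace

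$$\mathcal E=\Big\{h\in L^2(F):\sum_j\lambda^0_jh(x+\mu^0_j)=0\text{ for }G\text{-almost every }x\Big\}.\tag{7}$$

The efficient score $\tilde\ell$ is the projection of $\ell$ on $\mathcal E$, and the efficient information is $\mathcal I=\mathrm E\tilde\ell\tilde\ell^{\,t}$.

Lemma B.2 shows that the functions $x\mapsto\psi_{\theta^0}(x)(y)$ exhaust $\mathcal E$. This is a weighted analogue of Schwartz's theorem on mean-periodic functions [15]. It remains to weight them optimally, which we do by the regularization of Carrasco and Florens [5]. Let $\hat D$ and $\hat\Sigma$ be the sample versions of $D$ and $\Sigma$ at $\hat\theta$, and put

$$\hat V=(\hat\Sigma+n^{-1/4})^{-1}\hat D,\qquad\tilde\theta=\hat\theta-(\hat V^*\hat D)^{-1}\hat V^*\bar\psi_n(\hat\theta).\tag{8}$$

THEOREM 6. *Suppose that $(G,\theta^0)$ is regular, $\theta^0$ is interior to $\Theta$ and $\mathrm EW(X)^4<\infty$. Suppose that $g$ is absolutely continuous with $\int g'^2/g<\infty$, and that $\{g>0\}$ is an interval, possibly unbounded, of length greater than $w(\theta^0)$. Then $\mathcal I$ is nonsingular and*

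$$\sqrt n(\tilde\theta-\theta^0)=\frac1{\sqrt n}\sum_{i=1}^n\mathcal I^{-1}\tilde\ell(X_i)+o_P(1).$$

An estimator with this expansion is regular and attains the semiparametric bound $\mathcal I^{-1}$ ([17], Lemmas 25.23 and 25.25).

**5. Implementation and examples.** For computation, $\kappa_\theta$ is given by the two Gaussian-damped Fourier integrals (B.1), and $\hat\Sigma$ has rank at most $n$.

For $k=2$ everything is explicit. Drop the superscript $0$ and put

$$\mu=\mu_2,\qquad r=\lambda_1/\lambda_2,\qquad\rho=(\log r)/\mu .$$

The zeros of $P_\theta$ are $\rho+(2m+1)\pi i/\mu$, $m\in\mathbb Z$, and $\theta\in\Omega(a,b)$ means $a<\rho<b$. Equal weights, which must be excluded in [3, 10], cause no difficulty. In the $\chi^2$ example of Section 1, Theorem 6 applies whenever $\rho<1/8$, and hence for every $\lambda_1\le0.95$.

Suppose now that $g>0$ everywhere. The members of $\mathcal E$ satisfy $h(x+\mu)=-rh(x)$. Define

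$$\Gamma(x)=\sum_{m\in\mathbb Z}r^{2m}g(x+m\mu),\qquad\gamma(x)=\sum_{m\in\mathbb Z}(-r)^mg(x+m\mu).$$

Summing over periods gives, for $h\in\mathcal E$,

$$\mathrm Eh^2=r\int_0^\mu h^2\,\Gamma.\tag{9}$$

Under the conditions of Theorem 6, the same summation gives $\mathrm Eh\ell=\int_0^\mu hU$, where $U=(\gamma/\lambda_2,\ \lambda_1\gamma')^t$. Hence the efficient information for $(\lambda_1,\mu)$ is

$$\mathcal I=\int_0^\mu\frac{U(x)U(x)^t}{r\,\Gamma(x)}\,dx .$$

Finally, let $G$ be logistic, so that $g(x)\asymp e^{-|x|}$. There are three regimes.

1. If $|\rho|<1/2$, Theorem 5 gives an asymptotically normal estimator with rate $\sqrt n$.
2. If $1/2\le|\rho|<1$, then $\theta$ is identified as the widest visible parameter that represents $F$. However, $\Gamma\equiv\infty$, so (9) gives $\mathcal E=\{0\}$ and $\mathcal I=0$. With zero efficient information, no regular estimator at rate $\sqrt n$ exists ([17], Theorem 25.32).
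3. If $|\rho|>1$, Theorem 3(ii) shows that every nearby parameter reproduces $F$ exactly.

Thus neither visibility nor the exponent $2$ in the moment condition of Theorem 5 can be relaxed in general.

**6. Discussion.** For light-tailed components, the common shape alone carries enough information to recover a location mixture, including its number of components, at the parametric rate. Symmetry can therefore be examined after fitting, through (6), instead of being assumed beforehand. The theory under symmetry retains an advantage for heavy tails, and Theorem 3(ii) shows that some further assumption is really needed there.

Three limitations remain. When $k\ge3$ and $\theta$ is visible but not fully visible, we prove identifiability but give no estimator. We do not treat polynomial tails on both sides when no weight exceeds $1/2$. Finally, the results on estimation are asymptotic for fixed $(G,\theta)$. The information may be very small when the components overlap heavily, and we have not studied finite-sample performance.

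## APPENDIX A: IDENTIFIABILITY PROOFS

The frequencies of finitely many exponential sums lie in a group $\mathbb Z\omega_1+\dots+\mathbb Z\omega_p$, with $\omega_1,\dots,\omega_p$ linearly independent over $\mathbb Q$. Let $\mathcal R$ be the ring of sums with frequencies in this group. Each $Q\in\mathcal R$ is uniquely of the form $q(e^{\omega_1z},\dots,e^{\omega_pz})$ with $q$ a Laurent polynomial. So $\mathcal R$ has unique factorization, and its units are the sums with one term.

By Hadamard's factorization theorem, a sum with no zeros in $\mathbb C$ is a unit. The *width* of a nonzero sum is its largest frequency minus its smallest. Widths add under multiplication.

For $u\in(\mathbb C\setminus\{0\})^p$, put $Q_u(z)=q(u_1e^{\omega_1z},\dots,u_pe^{\omega_pz})$. If $u(\tau)=(e^{i\omega_1\tau},\dots,e^{i\omega_p\tau})$, then $Q_{u(\tau)}(z)=Q(z+i\tau)$. By Kronecker's theorem, the curve $u(\tau)$ is dense in the unit torus and returns to each neighborhood of $\mathbf 1$ with bounded gaps in $\tau$.

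Given $Q\ne0$ and $z_0\in\mathbb S$, choose a closed disc $\mathbb D\subset\mathbb S$ centered at $z_0$ with no zero of $Q$ on its boundary. For $B\in\mathcal R$ and $l\ge0$, the functions

$$\Phi_l(u)=\oint_{\partial\mathbb D}z^l\,\frac{B_u(z)}{Q_u(z)}\,dz$$

are holomorphic on a common neighborhood $\mathcal U$ of $\mathbf 1$, which we take to be a polydisc in $\log u$. They all vanish at $u$ if and only if $B_u/Q_u$ has no pole in $\mathbb D$.

LEMMA A.1. *Let $A,B$ and $Q\neq0$ be exponential sums. If $A/Q$ or $B/Q$ has a pole in $\mathbb S$, then the poles of $(A+zB)/Q$ are relatively dense.*

PROOF. Suppose that $B/Q$ has a pole at $z_0\in\mathbb S$. Then $\Phi_l(\mathbf 1)\ne0$ for some $l$. On a smaller neighborhood of $\mathbf 1$, the function $|\Phi_l|$ is bounded below and $\Psi(u)=\oint z^l(A_u+zB_u)/Q_u\,dz$ is bounded. For $u(\tau)$ in that neighborhood,

$$\oint_{\partial\mathbb D}z^l\,\frac{A(z+i\tau)+(z+i\tau)B(z+i\tau)}{Q(z+i\tau)}\,dz=\Psi(u(\tau))+i\tau\Phi_l(u(\tau)).$$

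This is nonzero when $|\tau|$ is large. So $\mathbb D+i\tau$ contains a pole for a set of $\tau$ with bounded gaps.

If $B/Q$ has no pole in $\mathbb S$, the poles in question are those of $A/Q$. The integrals $\oint z^lA_u/Q_u\,dz$ then give the conclusion in the same way. $\square$

LEMMA A.2. *Let $Q,B\in\mathcal R$, and suppose that $Q$ divides $B$. If $Q$ is irreducible and visible, or if $Q$ is fully visible, then $B\in Q\mathcal R$.*

For $\mathbb S=\mathbb C$, this is Ritt's quotient theorem [14]. We need it in a strip.

PROOF. Let $Q$ be irreducible, with a zero $z_0\in\mathbb S$. Since $B/Q$ is holomorphic on $\mathbb S$, each $\Phi_l$ vanishes at every $u(\tau)\in\mathcal U$. By continuity it vanishes on the part of the unit torus in $\mathcal U$, and by holomorphy it vanishes on all of $\mathcal U$. Hence, for $u\in\mathcal U$, $Q_u(z_0)=0$ implies $B_u(z_0)=0$.

The points $(u_1e^{\omega_1z_0},\dots,u_pe^{\omega_pz_0})$ fill a neighborhood of a zero of $q$. So the Laurent polynomial of $B$ vanishes on a nonempty relatively open subset of the irreducible hypersurface $\{q=0\}$. Such a subset is Zariski dense in the hypersurface, and the Nullstellensatz gives $B\in Q\mathcal R$.

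If $Q$ is fully visible, each of its irreducible factors is visible. Apply the first case to these factors one at a time. $\square$

PROOF OF THEOREM 1. (i) If $Q$ divides $P_\theta M_G$, every pole of $P_\theta/Q$ in $\mathbb S$ is a zero of $M_G$. By Lemma A.1 and sparseness there are no such poles, which proves (R1). Applying the same argument to $(A+zB)/P_\theta$ proves (R2).

(ii) Let $\mathcal Z$ be the countable set of zeros of $M_G$ in $\mathbb S$. Consider the sums

$$R(z)=1+\sum_{j=1}^mc_je^{\nu_jz},\qquad m\ge1,\quad c_j\ne0,\quad0<\nu_1<\dots<\nu_m,\tag{A.1}$$

parametrized by $(c,\nu)\in\mathbb C^m\times\mathbb R^m$. Let $\mathcal C$ be the set of those that are isolated solutions of some finite system of equations $R^{(l)}(\zeta)=0$, with $\zeta\in\mathcal Z$ and $l\ge0$. There are countably many systems, each with countably many isolated solutions, so $\mathcal C$ is countable.

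For fixed $\zeta$, the map $\theta\mapsto P_\theta(\zeta)$ is real-analytic on the connected set $\Omega_k$. It is not identically zero, since it tends to $1$ as $\lambda_1\to1$. Hence, for almost every $\theta$,

$$P_\theta\text{ has no zero in common with }M_G\text{ or with any member of }\mathcal C.\tag{A.2}$$

Fix such a $\theta$. If $P_\theta$ divides $(A+zB)M_G$, then it divides $A+zB$ by (A.2). Lemma A.1 now gives (R2).

Suppose that (R1) fails, so that some $Q$ divides $P_\theta M_G$ but not $P_\theta$. Write $P_\theta/Q=P_1/Q_1$ in lowest terms in a ring $\mathcal R$. Then $Q_1$ has a visible irreducible factor $R$, which we normalize as in (A.1). This $R$ divides $P_1M_G$, while $P_1\notin R\mathcal R$.

We claim that $R\in\mathcal C$. For $\zeta\in\mathcal Z$, let $n(\zeta)$ be the smaller of the orders of vanishing of $R$ and $M_G$ at $\zeta$. Then $R$ solves the equations

$$R^{(l)}(\zeta)=0,\qquad\zeta\in\mathcal Z,\quad l<n(\zeta).\tag{A.3}$$

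Let $(\dot c,\dot\nu)$ be annihilated by the differentials of all these equations. The corresponding derivative of $R$ is $A+zB$, where

$$A=\sum_j\dot c_je^{\nu_jz},\qquad B=\sum_jc_j\dot\nu_je^{\nu_jz},$$

and it vanishes to order at least $n(\zeta)$ at each $\zeta\in\mathcal Z$. Since $R$ divides $P_1M_G$, a comparison of orders shows that $R$ divides $P_1(A+zB)$. By Lemma A.1, it divides $P_1A$ and $P_1B$. By Lemma A.2 and unique factorization, $A,B\in R\mathcal R$.

A nonzero multiple of $R$ has width at least $\nu_m$, whereas the frequencies of $A$ and $B$ lie in $[\nu_1,\nu_m]$. So $A=B=0$, and $(\dot c,\dot\nu)=0$. It follows that some finite subsystem of (A.3) has an injective differential at $R$. Thus $R$ is an isolated solution of that subsystem, as claimed.

By (A.2), $R$ has no zero in common with $P_\theta$, and hence none with its factor $P_1$. Therefore $R$ divides $M_G$, which contradicts primitivity.

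(iii) If a visible $Q$ divides $M_G$, then $QP_\theta$ divides $M_F$ but not $P_\theta$. $\square$

PROOF OF THEOREM 2. By (R1), $P_{\theta'}$ divides $P_\theta$.

(i) Lemma A.2 gives $P_\theta=P_{\theta'}B$ for an exponential sum $B$. So $w(\theta')\le w(\theta)$, with equality only if $B$ has one term. In that case $B=1$, because both sums have smallest frequency $0$ and equal $1$ at $z=0$.

(ii) We first show that $P_\theta$ is irreducible in every ring $\mathcal R$ that contains it. After enlarging $\mathcal R$, we may assume that $\mu_2/N,\dots,\mu_k/N$ are among the $\omega_i$, for some integer $N$. The polynomial of $P_\theta$ is then $\lambda_1+\sum_{j\ge2}\lambda_j\xi_j^N$. Since $k\ge3$, the part not involving $\xi_k$ is nonconstant and squarefree. Eisenstein's criterion gives irreducibility.

If $\theta'$ is fully visible and $k'\ge2$, then in the factorization from (i) the factor $B$ must be a unit. So $\theta'=\theta$.

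If $\theta'$ is visible, Lemma A.2 shows that a visible irreducible factor of $P_{\theta'}$ is a factor of $P_\theta$. Thus $P_{\theta'}\in P_\theta\mathcal R$. The Newton polytope of a product is the Minkowski sum of those of its factors, so that of $P_{\theta'}$ has dimension at least $k-1$. If $k'\le k$, this forces $k'=k$ and makes $\mu'_2,\dots,\mu'_k$ linearly independent over $\mathbb Q$. Then $P_{\theta'}$ is also irreducible, and $\theta'=\theta$. $\square$

PROOF OF THEOREM 3. (i) The criterion for visibility is due to Moreno [13], and we recall the argument. None of the numbers $\lambda_je^{\mu_js}$ exceeds the sum of the others, so they are the sides of a closed, possibly degenerate, polygon. Thus $\sum_j\lambda_ju_je^{\mu_jz}$ vanishes at $z=s$ for some $u_j$ of modulus one with $u_1=1$. By Kronecker's theorem, this function is a locally uniform limit of translates $P_\theta(z+i\tau)$. Hurwitz's theorem gives a zero of $P_\theta$ in $\mathbb S$.

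By Rouché's theorem, all $\theta'$ near $\theta$ are visible too. For $k\ge3$, Theorem 2(ii) completes the proof. For $k=2$, (R1) implies that the zeros of $P_{\theta'}$ are zeros of $P_\theta$. They then have the same real part, and $\mu_2/\mu_2'$ is an integer. Near $\theta$, this forces $\theta'=\theta$.

(ii) Let $j$ be the majority component. For $\theta'$ near $\theta$, the series (4) defining $\Lambda=\Lambda_{\theta',j}$ converges in both norms, and $\|\Lambda\|_a+\|\Lambda\|_b\le C'$ uniformly.

Put $e=g\star(\Delta_\theta-\Delta_{\theta'})$. By (3) and the uniform continuity of $\log g$, we have $|e|\le\varepsilon g$, where $\varepsilon\to0$ as $\theta'\to\theta$. Using (3) again gives $|\Lambda\star e|\le\varepsilon CC'g$. So $g_1=g+\Lambda\star e$ is nonnegative when $\theta'$ is close to $\theta$. Moreover,

$$g_1\star\Delta_{\theta'}=g\star\Delta_{\theta'}+e=g\star\Delta_\theta,$$

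which also shows that $g_1$ integrates to one. $\square$

## APPENDIX B: CONSISTENCY AND EFFICIENCY PROOFS

PROOF OF LEMMA 1. The Laplace transform of $\Lambda_\theta^L\star\varphi$ on the line $\operatorname{Re}z=a$ is $e^{z^2/2}/P_\theta(z)$. The same holds for $\Lambda^R_\theta\star\varphi$ on the line $\operatorname{Re}z=b$. Fourier inversion gives

$$\kappa_\theta(y)=\frac1{2\pi i}\Big(\int_{a+i\mathbb R}-\int_{b+i\mathbb R}\Big)\frac{e^{z^2/2-zy}}{P_\theta(z)}\,dz.\tag{B.1}$$

By the majority conditions, $|P_\theta|$ is bounded below on both lines, uniformly on compact subsets of $\Omega(a,b)$. Differentiation in $\theta$ introduces factors that grow only polynomially in $z$, and $e^{z^2/2}$ absorbs them. So each derivative of $\kappa_\theta(y-x)$ is bounded by $CW(x-y)\le CW(x)W(-y)$. The function $y\mapsto W(-y)$ belongs to $H$. $\square$

LEMMA B.1. *Let $\theta\in\Omega(a,b)$ and $uW\in L^1$. Suppose that $\Lambda_\theta^L\star u$ and $\Lambda_\theta^R\star u$ equal the same function $v$ almost everywhere. Then $vW\in L^1$ and $u=\Delta_\theta\star v$. The Laplace transform of $u$, divided by $P_\theta$, is holomorphic on $a<\operatorname{Re}z<b$. If $uW\in L^2$, then $vW\in L^2$.*

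PROOF. For $p=1,2$, Young's inequality gives $\|e^{sx}(\Lambda\star u)\|_{L^p}\le\|\Lambda\|_s\|e^{sx}u\|_{L^p}$. Apply it to $\Lambda^L_\theta$ with $s=a$ and to $\Lambda^R_\theta$ with $s=b$. This proves the integrability statements. Since $\Delta_\theta\star\Lambda_\theta^L=\delta_0$, we have $u=\Delta_\theta\star v$, and the quotient is the Laplace transform of $v$. $\square$

PROOF OF LEMMA 2. We have $\mathrm E\psi_\theta(X)=(\Lambda^L_\theta-\Lambda^R_\theta)\star u$, with $u=\varphi\star F$. At $\theta^0$, both terms equal $\varphi\star G$.

If $d(\theta)=0$, Lemma B.1 shows that $M_F/P_\theta$ is holomorphic on $a<\operatorname{Re}z<b$. This strip lies in $\mathbb S$ and contains all zeros of $P_\theta$. $\square$

PROOF OF THEOREM 4. By Lemma 1 and the strong law of large numbers in $C(\Theta,H)$, the function $d$ is continuous and $\sup_\Theta|d_n-d|\to0$ almost surely.

The series $\sum_ii^{-5/8}\psi_{\theta^0}(X_i)$ is an $L^2$-bounded martingale in $H$, so it converges almost surely. Kronecker's lemma gives

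$$d_n(\theta^0)=o(n^{-3/8})\quad\text{almost surely}.\tag{B.2}$$

Comparing the values of the criterion (5) at $\hat\theta$ and $\theta^0$, we obtain

$$d_n(\hat\theta)^2\le d_n(\theta^0)^2+n^{-3/4}\max_\Theta w,\qquad w(\hat\theta)\ge w(\theta^0)-n^{3/4}d_n(\theta^0)^2 .$$

So every limit point of $\hat\theta$ is a zero of $d$ with width at least $w(\theta^0)$. By Lemma 2 and Theorem 2(i), it equals $\theta^0$. Convergence in the disjoint union $\Omega$ includes eventual equality of the number of components. $\square$

PROOF OF COROLLARY 2. Let $m_0$ be the least $m$ with $\theta^0\in\Theta_m$. By Lemma 2 and Theorem 2(ii), $d$ is bounded away from zero on $\Theta_m$ for each $m<m_0$. Uniform convergence and (B.2) give $\hat m=m_0$ for all large $n$, almost surely. Finally, $\theta^0$ is interior to $\Theta_{m_0+1}$, and all the moment conditions hold because $I=\mathbb R$. $\square$

In the remaining proofs, $P,\Delta,\Lambda^L,\Lambda^R,\kappa,\psi,\lambda_j,\mu_j$ refer to $\theta^0$.

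PROOF OF THEOREM 5. Take a direction $\dot\theta$, so that $\sum_j\dot\lambda_j=0$ and $\dot\mu_1=0$. Differentiate the identity $\kappa_\theta\star\Delta_\theta=0$ in this direction and convolve with $G$. With $g_0=\varphi\star G$, this gives

$$D\dot\theta=-(\Lambda^L-\Lambda^R)\star u,\qquad u=\sum_j\{\dot\lambda_jg_0(\cdot-\mu_j)-\lambda_j\dot\mu_jg_0'(\cdot-\mu_j)\}.\tag{B.3}$$

The Laplace transform of $u$ is $e^{z^2/2}(A+zB)M_G$, where

$$A=\sum_j\dot\lambda_je^{\mu_jz},\qquad B=\sum_j\lambda_j\dot\mu_je^{\mu_jz}.$$

Suppose that $D\dot\theta=0$. By Lemma B.1, $P$ divides $(A+zB)M_G$. By (R2) and Lemma A.2, $A,B\in P\mathcal R$. Their frequencies lie in $[0,\mu_k]$, so both are constant multiples of $P$. But $A(0)=0$, and $B$ has no constant term. Hence $A=B=0$ and $\dot\theta=0$. Thus $J$ is nonsingular.

For large $n$, $\hat\theta$ is interior to $\Theta$. The first-order condition for (5) then reads $\hat D^*\bar\psi_n(\hat\theta)=O(n^{-3/4})$. By Lemma 1 and consistency, $\hat D\to D$ and

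$$\bar\psi_n(\hat\theta)=\bar\psi_n(\theta^0)+\{D+o_P(1)\}(\hat\theta-\theta^0).$$

Since $\sqrt n\,\bar\psi_n(\theta^0)=O_P(1)$, we get

$$\sqrt n(\hat\theta-\theta^0)=-J^{-1}D^*\sqrt n\,\bar\psi_n(\theta^0)+o_P(1).$$

The central limit theorem gives the first assertion.

For the second, let $E_n$ be $\hat F_n$ minus the distribution function of $G\star\Delta_{\hat\theta}$. For $y\le0$,

$$|\hat G(y)-G(y)|=\Big|\int E_n(y-s)\,d\Lambda^L_{\hat\theta}(s)\Big|\le\|\Lambda^L_{\hat\theta}\|_a\,\sup_{x\le0}e^{ax}|E_n(x)| .$$

The first factor is bounded on $\Theta$. The functions $t\mapsto e^{ax}1\{t\le x\}$, $x\le0$, form a VC class with the square-integrable envelope $e^{at}$. The empirical process indexed by such a class is bounded in probability ([17], Lemma 19.38), so

$$\sup_{x\le0}e^{ax}|\hat F_n(x)-F(x)|=O_P(n^{-1/2}).$$

Since $e^{ax}G(x)$ and $e^{ax}g(x)$ are bounded, replacing $F$ by $G\star\Delta_{\hat\theta}$ adds only $O(\|\hat\theta-\theta^0\|)$. The case $y>0$ is the mirror image, with $b$, $\Lambda^R_{\hat\theta}$ and upper tails. $\square$

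Define the bounded operator $T:H\to L^2(F)$ by $(Tv)(x)=\langle v,\psi(x)\rangle_H$. Then $T^*h=\kappa\star(hf)$ and $\Sigma=T^*T$.

LEMMA B.2. *Under the conditions of Theorem 6, the closure of the range of $T$ is $\mathcal E$.*

PROOF. The range lies in $\mathcal E$ because $\kappa\star\Delta=0$. It suffices to show that $h\in\mathcal E$ and $T^*h=0$ imply $h=0$.

*Step 1: deconvolving $hf$.* For $s\in\{2a,2b\}$, the Cauchy–Schwarz inequality gives

$$\int|(e^{sx}g)'|\le|s|M_G(s)+\Big(M_G(2s)\int g'^2/g\Big)^{1/2}<\infty .$$

Hence $fW^2$ is bounded, and $u=hf$ satisfies $uW\in L^1\cap L^2$. The equation $T^*h=0$ says that

$$\varphi\star(\Lambda^L\star u-\Lambda^R\star u)=0 .$$

So the Laplace transform of $\varphi\cdot(\Lambda^L\star u-\Lambda^R\star u)$ vanishes on the real line, and $\Lambda^L\star u=\Lambda^R\star u$ almost everywhere. By Lemma B.1, $u=\Delta\star v$ with $vW\in L^2$.

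*Step 2: extending $h$.* Write $\{g>0\}=(x_-,x_+)$. Then $f$ is continuous, positive on $(x_-,x_++\mu_k)$ and zero elsewhere. So $h$ is locally square-integrable on that interval.

Fix $x_0\in(x_-,x_+)$ and set $\tilde h=h$ on $[x_0,x_0+\mu_k]$. Extend $\tilde h$ to the line by the recursion

$$\sum_j\lambda_j\tilde h(x+\mu_j)=0,\tag{B.4}$$

solving for the last term to move right and for the first term to move left. The result is locally square-integrable and satisfies (B.4) almost everywhere. By (7) and induction on the steps of the recursion, $\tilde h=h$ almost everywhere on $\{f>0\}$.

Let $N(t)$ be the $L^2$ norm of $e^{-bx}\tilde h$ on $(x_0,t)$. For $t>x_0+\mu_k$, equation (B.4) gives

$$N(t)\le N(x_0+\mu_k)+qN(t),\qquad q=\sum_{j<k}\frac{\lambda_je^{b\mu_j}}{\lambda_ke^{b\mu_k}}<1 .$$

So $e^{-bx}\tilde h\in L^2(x_0,\infty)$. In the same way, the majority of the first component at $a$ gives $e^{-ax}\tilde h\in L^2(-\infty,x_0)$. Thus $\tilde h/W\in L^2$.

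*Step 3: conclusion.* The bounds on $vW$ and $\tilde h/W$ make every integral below absolutely convergent, and

$$\mathrm Eh^2=\int\tilde h\,u=\int\tilde h\,(\Delta\star v)=\int v(x)\sum_j\lambda_j\tilde h(x+\mu_j)\,dx=0.\qquad\square$$

PROOF OF THEOREM 6. In (B.3) we now have $u=\varphi\star(f\,\dot\theta^t\ell)$. Therefore $D=-T^*\ell=-T^*\tilde\ell$, where a vector of functions is viewed as a map from $\mathbb R^{2k-2}$ to $L^2(F)$. Since $D$ is injective, $\mathcal I$ is nonsingular.

Put $\alpha=n^{-1/4}$ and

$$V_n=(\Sigma+\alpha)^{-1}D=-(T^*T+\alpha)^{-1}T^*\ell .$$

The spectral theorem and Lemma B.2 give

$$\|V_n\|=O(\alpha^{-1/2}),\qquad TV_n=-TT^*(TT^*+\alpha)^{-1}\ell\to-\tilde\ell\ \text{ in }L^2(F),\qquad V_n^*D\to\mathcal I.\tag{B.5}$$

By Lemma 1, Theorem 5 and $\mathrm EW(X)^4<\infty$, both $\hat D-D$ and $\hat\Sigma-\Sigma$ are $O_P(n^{-1/2})$ in operator norm. Hence

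$$\hat V-V_n=(\hat\Sigma+\alpha)^{-1}\{(\hat D-D)-(\hat\Sigma-\Sigma)V_n\}=O_P(n^{-1/8}).$$

It follows that $\|\hat V\|=O_P(n^{1/8})$ and $\hat V^*\hat D\to\mathcal I$ in probability.

Taylor's formula about $\hat\theta$ gives

$$\bar\psi_n(\hat\theta)=\bar\psi_n(\theta^0)+\hat D(\hat\theta-\theta^0)+O_P(n^{-1}).$$

Substituting this in (8), we find

$$\sqrt n(\tilde\theta-\theta^0)=-(\hat V^*\hat D)^{-1}\,V_n^*\sqrt n\,\bar\psi_n(\theta^0)+o_P(1).$$

Finally, $V_n^*\sqrt n\,\bar\psi_n(\theta^0)=n^{-1/2}\sum_i(TV_n)(X_i)$. The functions $TV_n$ are nonrandom and have mean zero, so by (B.5) this sum equals $-n^{-1/2}\sum_i\tilde\ell(X_i)+o_P(1)$. $\square$
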